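\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tG}{\tilde\Gamma}

\title{Sharp bounds for linear embeddings of graph limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graphon describes a random graph with a linear embedding if its values increase towards the diagonal. Chuangpishit, Ghandehari, Hurshman, Janssen and Kalyaniwalla introduced a parameter $\tG$ that measures the failure of this property, and proved that it is continuous in the cut-distance. Their proof gives the modulus of continuity $O(\sqrt\delta)$. We show that the optimal modulus has order $\delta\log(1/\delta)$, and we obtain a rate of convergence for the corresponding graph parameter $\Gamma^*$.

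We also determine the optimal exponent in the converse direction. Every graphon $w$ is within cut-distance $O(\tG(w)^{1/3})$ of a diagonally increasing graphon, and $1/3$ cannot be replaced by any larger number. The same exponent is optimal for the parameter $\Lambda$ of Ghandehari and Mishura. The previous exponents were $1/7$ and $1/5$, respectively. Versions of the continuity and approximation bounds hold in $L^p$ for every $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

Place $n$ points at random in $[0,1]$, and join $x$ to $y$ with probability $w(x,y)$, where $w$ is symmetric. If $w(x,y)$ can only drop when $y$ moves away from $x$, the resulting graph reflects the geometry of the line. Such a function $w$ is called {\sl diagonally increasing}, or {\sl Robinson}. We write $\R$ for the set of these functions, and ask how accurately the distance to $\R$ can be read off from violations of monotonicity.

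Chuangpishit, Ghandehari, Hurshman, Janssen and Kalyaniwalla \cite{CGHJK} measure such violations by a graph parameter $\Gamma^*$ and by its analogue $\Gamma$ for functions. Minimizing $\Gamma$ over all representatives of a graph limit gives a parameter $\tG$. Their main theorem \cite[Theorem 6.4]{CGHJK} states that $\tG$ is continuous in the cut-distance $\delta_\Box$, and it implies that $\Gamma^*(G_n)\to\tG(w)$ whenever $G_n\to w$. The estimate behind it gives the modulus of continuity $2\delta+4\sqrt\delta$.

The converse, that a small value of $\Gamma$ forces $w$ to be near $\R$, was conjectured in \cite{CGHJK}. Ghandehari and Janssen \cite{GJ} proved it, with the bound $14\,\Gamma(w)^{1/7}$ on the distance in cut-norm. Ghandehari and Mishura \cite{GM} then introduced a related parameter $\Lambda$. For $L^p$-graphons with $p>5$ they obtained a bound of order $\Lambda(w)^{(p-5)/(5p-5)}$; for bounded graphons the exponent is $1/5$. To our knowledge these are the best estimates available. They are used by Mishura \cite{M2} to study sparse graph sequences, and a statistical test modelled on $\Gamma$ and $\Lambda$ is given by Janssen, Lin and Smith \cite{JLS}.

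Our first result (Theorem \ref{thm:cont}) is that
\[
|\tG(w_1)-\tG(w_2)|\le 12\delta+8\delta\log_2(1/\delta),\qquad \delta=\delta_\Box(w_1,w_2).
\]
This is optimal up to a constant factor, even if $w_2$ is diagonally increasing (Theorem \ref{thm:sharp-log}). The same argument shows that $\Gamma$ is uniformly continuous in cut-norm on every ball of $L^p$ with $p>1$, whereas it is discontinuous on the whole space. This answers a question raised in \cite{GM}. For graphs on $n$ vertices, the displayed bound holds for $\Gamma^*$ with an additional error $O(n^{-1/4})$ (Corollary \ref{cor:graphs}).

Our second result (Theorem \ref{thm:stab}) raises the exponent in the converse to $1/3$, for $\Gamma$ and $\Lambda$ simultaneously. In $L^p$ we obtain the exponent $(p-1)/(3p-1)$ for every $p>1$. Together, the two results give
\[
c\,d^3\le\tG(w)\le C\,d\log(2/d),\qquad d=\delta_\Box(w,\R),
\]
for absolute constants $c,C>0$. The exponent $3$ cannot be lowered (Theorem \ref{thm:sharp-third}). Thus a polynomial loss is inherent in using $\Gamma$ or $\Lambda$ to estimate the distance to a linear embedding.

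Several of our tools have a history. The dyadic splitting of a triangle in Section \ref{sec:cont} goes back to Kwapie\'n and Pe\l czy\'nski \cite{KP}. Mishura \cite{M1} used the matrix $(1/(i-j))$ to show that triangular truncation is unbounded in cut-norm. We use a variant of that matrix, and the new point is to make the lower bound survive every reordering of $[0,1]$. The sampling argument in Section \ref{sec:graphs} follows \cite{GGR,AVKK}. Our approximation does not use the construction of \cite{GJ,GM}. It begins by comparing neighbouring cells of a grid, as in \cite{BJR} and \cite[Proposition 4.2]{CGHJK}. It then corrects rows by a multiscale duality argument, and combines rows and columns by the sorting technique from monotonicity testing \cite{DGLRRS}. Finally, our matrix of squared inner products in Section \ref{sec:sharp} was suggested by rectangle bounds in communication complexity, such as that of Sherstov \cite{S}.

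Section \ref{sec:prelim} collects the definitions. Section \ref{sec:cont} contains the continuity theorem, and Section \ref{sec:graphs} transfers it to graphs. In Section \ref{sec:stab} we construct the diagonally increasing approximation. Section \ref{sec:sharp} gives the two examples that establish optimality.

\section{Preliminaries: graph limits and the parameter $\Gamma$}\label{sec:prelim}

All sets and functions are measurable, and $|A|$ is the Lebesgue measure of $A$. We write $A\le B$ if $a\le b$ for all $a\in A$ and $b\in B$. We put $[x]_+=\max\{x,0\}$ and $w[A,B]=\int_{A\times B}w$. The letter $c$ denotes a positive absolute constant, which may change from line to line.

Let $\W_0$ be the set of {\em graphons}, that is, symmetric functions $[0,1]^2\to[0,1]$. For $1<p\le\infty$, let $\W^p$ be the space of symmetric functions in $L^p([0,1]^2)$, and define $q$ by $1/p+1/q=1$. The cut-norm and the cut-distance are
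\[
\|w\|_\Box=\sup_{S,T}|w[S,T]|,\qquad
\delta_\Box(w_1,w_2)=\inf_{\phi\in\Phi}\|w_1-w_2^\phi\|_\Box .
\]
Here $\Phi$ is the group of invertible measure-preserving maps of $[0,1]$, and $w^\phi(x,y)=w(\phi(x),\phi(y))$. We use the standard inequalities (see \cite{L} for background)
\begin{align}
\Big|\iint w(x,y)f(x)g(y)\,dx\,dy\Big|&\le4\|w\|_\Box\quad\text{if }|f|,|g|\le1,\label{eq:four}\\
\int_Z|w|&\le|Z|^{1/q}\|w\|_p\quad\text{for }Z\subseteq[0,1]^2.\label{eq:holder}
\end{align}

A symmetric function $w$ is {\em diagonally increasing} if $w(x,z)\le w(x,y)$ whenever $y$ lies between $x$ and $z$. The set of such graphons is $\R$, and $\delta_\Box(w,\R)=\inf_{u\in\R}\delta_\Box(w,u)$. It is convenient to merge the two integrals that define $\Gamma$ in \cite{CGHJK} into one.

\begin{definition}
Let $H_w(x,y,z)=w(x,z)-w(x,y)$ if $y$ is strictly between $x$ and $z$, and let $H_w(x,y,z)=0$ otherwise. Put
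\[
\Gamma(w,A)=\int_0^1\!\!\int_0^1\Big[\int_AH_w(x,y,z)\,dx\Big]_+dy\,dz,\qquad
\Gamma(w)=\sup_{A\subseteq[0,1]}\Gamma(w,A).
\]
For $w\in\W_0$, put $\tG(w)=\inf\{\Gamma(w'):w'\in\W_0,\ \delta_\Box(w,w')=0\}$.
\end{definition}

For a graph $G$ on $n$ vertices with a linear order $\prec$, define $H_G$ in the same way from the adjacency matrix. Then
\[
\Gamma^*(G,\prec)=\max_{A\subseteq V(G)}\frac1{n^3}\sum_{y,z}\Big[\sum_{x\in A}H_G(x,y,z)\Big]_+,\qquad
\Gamma^*(G)=\min_\prec\Gamma^*(G,\prec).
\]
Let $w_G$ be the step function of the adjacency matrix in the order $\prec$, with value $1$ on the diagonal blocks. By \cite[Corollary 5.2]{CGHJK},
\begin{equation}\label{eq:cghjk}
\Gamma^*(G,\prec)=\Gamma(w_G)+O(1/n).
\end{equation}

The parameter of Ghandehari and Mishura \cite{GM} is
\[
\Lambda(w)=\tfrac12\sup_{A\le B\le C}\big(w[A,C]-w[A,B]\big)+\tfrac12\sup_{C\le B\le A}\big(w[A,C]-w[A,B]\big),
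\]
where both suprema are restricted to $|A|=|B|=|C|$. We treat $\Gamma$ and $\Lambda$ together by means of a smaller quantity.

\begin{definition}
A triple $(A,B,C)$ is {\em aligned} if $|B|=|C|$ and either $A\le B\le C$ or $C\le B\le A$. Taking the supremum over aligned triples, put
\[
\Psi(w)=\sup\ \min\{|A|,|B|\}\,\big(w[A,C]-w[A,B]\big).
\]
\end{definition}

The bound by $\Gamma$ in the next lemma is essentially \cite[Lemma 4.1]{GJ}.

\begin{lemma}\label{lem:psi}
For $w\in\W^p$ we have $0\le\Psi(w)\le\min\{\Gamma(w),2\Lambda(w)\}$.
\end{lemma}

\begin{proof}
Empty sets show that $\Psi(w)$ and both suprema in $\Lambda(w)$ are non-negative. Let $(A,B,C)$ be aligned, with $r=\min\{|A|,|B|\}>0$, and put $D=w[A,C]-w[A,B]$. Then
\[
\Gamma(w)\ge\int_B\int_C\int_AH_w(x,y,z)\,dx\,dz\,dy=|B|D.
\]
Next, identify each of $A,B,C$ with a circle in a measure-preserving way, and choose independent uniformly random arcs $A',B',C'$ of measure $r$. We have $w[A',C']-w[A',B']\le2\Lambda(w)$. Taking expectations gives $r^2D/(|A||B|)\le2\Lambda(w)$. Since $|A||B|\le r$, it follows that $rD\le2\Lambda(w)$.
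\end{proof}

\section{The modulus of continuity of $\tG$}\label{sec:cont}

Let $\chi$ be the indicator function of $\{(x,y):x\le y\}$. A {\em dyadic interval of level $k$} is one of the $2^k$ equal subintervals of $[0,1]$.

\begin{lemma}\label{lem:tri}
If $u\in\W^p$ and $\delta=\|u\|_\Box>0$, then $\|u\chi\|_\Box\le\delta\big(5+4q\log_2(\|u\|_p/\delta)\big)$.
\end{lemma}

\begin{proof}
Let $m=\lceil q\log_2(\|u\|_p/\delta)\rceil\ge0$. For $1\le k\le m$, let $D_k$ be the union of the squares $J_l\times J_l'$, where $J_l$ and $J_l'$ are the left and right halves of the $l$-th dyadic interval of level $k-1$. Up to a null set, the support of $\chi$ is the disjoint union of $D_1,\dots,D_m$ and a set of measure at most $2^{-m}$. By \eqref{eq:holder}, the integral of $|u|$ over the last set is at most $\delta$.

With independent random signs $\epsilon_l$, we have
\[
\one_{D_k}(x,y)=\E\Big(\sum_l\epsilon_l\one_{J_l}(x)\Big)\Big(\sum_l\epsilon_l\one_{J_l'}(y)\Big).
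\]
Hence $\|u\one_{D_k}\|_\Box\le4\delta$ by \eqref{eq:four}, and $\|u\chi\|_\Box\le(4m+1)\delta$.
\end{proof}

\begin{lemma}\label{lem:cont}
If $w_1,w_2\in\W^p$ and $\delta=\|w_1-w_2\|_\Box>0$, then
\[
|\Gamma(w_1)-\Gamma(w_2)|\le\delta\big(12+8q\log_2(\|w_1-w_2\|_p/\delta)\big).
\]
\end{lemma}

\begin{proof}
Since $\Gamma$ is subadditive, it suffices to bound $\Gamma(u)$ for $u=\pm(w_1-w_2)$. We reduce to $u\chi$ as in \cite[Lemma 6.2]{CGHJK}. For $y<z$,
\[
\Big[\int_AH_u(x,y,z)\,dx\Big]_+\le\Big[\int_{A\cap[0,y]}u(x,z)\,dx\Big]_++\Big[-\int_A(u\chi)(x,y)\,dx\Big]_+ .
\]
For each $y$, the integral of the first term over $z$ is at most $\|u\|_\Box$. The integral of the second term over $y$ is at most $\|u\chi\|_\Box$. The pairs with $z<y$ are treated in the same way, with the transpose of $u\chi$. So $\Gamma(u)\le2\|u\|_\Box+2\|u\chi\|_\Box$, and Lemma \ref{lem:tri} applies.
\end{proof}

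In particular, $\Gamma$ is uniformly continuous in cut-norm on each ball of $\W^p$. For graphons we take $p=\infty$, and the bound is at most $\omega(\delta)$, where
\[
\omega(\delta)=12\delta+8\delta\log_2(1/\delta),\qquad\omega(0)=0 .
\]
This function is continuous and increasing on $[0,1]$.

\begin{theorem}\label{thm:cont}
For all $w_1,w_2\in\W_0$ we have $|\tG(w_1)-\tG(w_2)|\le\omega(\delta_\Box(w_1,w_2))$. Moreover, for $w\in\W_0$,
\begin{equation}\label{eq:inf}
\tG(w)=\inf_{\phi\in\Phi}\Gamma(w^\phi).
\end{equation}
\end{theorem}

\begin{proof}
Let $\delta=\delta_\Box(w_1,w_2)$, and let $w_1'\in\W_0$ satisfy $\delta_\Box(w_1,w_1')=0$. There are $\phi\in\Phi$ for which $\|w_1'-w_2^\phi\|_\Box$ is arbitrarily close to $\delta$. Lemma \ref{lem:cont} therefore gives $\inf_\phi\Gamma(w_2^\phi)\le\Gamma(w_1')+\omega(\delta)$. Taking the infimum over $w_1'$, we get
\[
\tG(w_2)\le\inf_\phi\Gamma(w_2^\phi)\le\tG(w_1)+\omega(\delta).
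\]
The first claim follows by symmetry, and the second by taking $w_1=w_2$.
\end{proof}

\section{Parameters $\Gamma^*$ and $\tG$ agree up to a polynomial error}\label{sec:graphs}

A rearrangement of $w_G$ may scatter a single vertex over many positions, which an ordering of $V(G)$ cannot do. Ghandehari and Janssen \cite{GJ} conjectured that this changes the optimum by only $O(1/n)$. We prove a weaker bound, which suffices for a polynomial rate.

\begin{theorem}\label{thm:round}
If $G$ has $n$ vertices, then
\[
\tG(w_G)-O(1/n)\le\Gamma^*(G)\le\tG(w_G)+O(n^{-1/4}).
\]
\end{theorem}

\begin{proof}
The first inequality follows from \eqref{eq:cghjk}. For the second, fix $\phi\in\Phi$, and put $u=w_G^\phi$ and $H=H_u$. Each vertex $v$ corresponds under $\phi$ to a set $V_v$ of measure $1/n$. Choose independent uniform points $t_v\in V_v$, and order the vertices by these points. For this order $\prec$ we have $H_G(x,y,z)=H(t_x,t_y,t_z)$. For $\sigma:[0,1]^2\to\{0,1\}$, define
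\[
F_\sigma(t)=\frac1n\sum_x\Big[\frac1{n^2}\sum_{y,z}\sigma(t_y,t_z)H(t_x,t_y,t_z)\Big]_+,
\]
and put $g_\sigma(s)=\iint\sigma(y,z)H(s,y,z)\,dy\,dz$. Choosing $A=\{g_\sigma>0\}$ in the definition of $\Gamma$ shows that $\int[g_\sigma]_+\le\Gamma(u)$.

Given $t_x$, the expression in brackets has mean $g_\sigma(t_x)+O(1/n)$. Changing one other coordinate of $t$ changes it by at most $4/n$, so its conditional variance is $O(1/n)$ by the Efron--Stein inequality. Thus $\E F_\sigma\le\Gamma(u)+O(n^{-1/2})$. Changing one coordinate changes $F_\sigma$ by at most $6/n$. McDiarmid's inequality and a union bound now give, for any fixed family $\Sigma$ of at most $2^k$ functions with $k\ge1$,
\begin{equation}\label{eq:family}
\E\max_{\sigma\in\Sigma}F_\sigma(t)\le\Gamma(u)+O(\sqrt{k/n}).
\end{equation}

Sample vertices $x_1,\dots,x_k$ uniformly, independently of each other and of $t$. For $B\subseteq\{1,\dots,k\}$, let $\sigma_B(r,s)$ be the indicator of $\sum_{l\in B}H(t_{x_l},r,s)>0$. Fix $t$, let $A$ attain the maximum in $\Gamma^*(G,\prec)$, and take $B=\{l:x_l\in A\}$. Put
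\[
a_{yz}=\frac1n\sum_{x\in A}H(t_x,t_y,t_z),\qquad\hat a_{yz}=\frac1k\sum_{l\in B}H(t_{x_l},t_y,t_z).
\]
Then $\E|a_{yz}-\hat a_{yz}|\le k^{-1/2}$ and $[a_{yz}]_+\le\sigma_B(t_y,t_z)a_{yz}+|a_{yz}-\hat a_{yz}|$. Averaging over $y,z$ and then over $t$ gives
\[
\Gamma^*(G)\le k^{-1/2}+\E\max_BF_{\sigma_B}(t).
\]

Obtain $t'$ from $t$ by resampling the coordinates indexed by $x_1,\dots,x_k$. Then $t'$ has the same law as $t$ and is independent of the family $\{\sigma_B\}$. Also $|F_\sigma(t)-F_\sigma(t')|\le6k/n$ for all $\sigma$. By \eqref{eq:family},
\[
\Gamma^*(G)\le\Gamma(u)+O\big(k^{-1/2}+k/n+\sqrt{k/n}\big).
\]
Take $k=\lceil\sqrt n\rceil$ and use \eqref{eq:inf}.
\end{proof}

Theorems \ref{thm:cont} and \ref{thm:round} give a quantitative form of \cite[Corollary 6.5]{CGHJK}.

\begin{corollary}\label{cor:graphs}
For every graph $G$ on $n$ vertices and every $w\in\W_0$,
\[
|\Gamma^*(G)-\tG(w)|\le\omega(\delta_\Box(w_G,w))+O(n^{-1/4}).
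\]
\end{corollary}

\section{Approximation by diagonally increasing functions}\label{sec:stab}

Fix $w\in\W^p$ and $n=2^m\ge4$. Let $I_1\le\dots\le I_n$ be the dyadic intervals of level $m$, and let $w_n$ be obtained by averaging $w$ over each {\em cell} $I_i\times I_j$. Write $\Psi=\Psi(w)$ and $\beta=n^{-1/q}\|w\|_p$. By \eqref{eq:holder},
\begin{equation}\label{eq:beta}
\int_Z|w|\le K\beta\quad\text{whenever }K\ge1\text{ and }|Z|\le K/n.
\end{equation}
We show first that $w$ is close to $w_n$ in cut-norm, and then that $w_n$ is close to a diagonally increasing function in $L^1$.

\begin{lemma}\label{lem:step}
We have $\|w-w_n\|_\Box\le22\beta+16n^2\Psi$.
\end{lemma}

\begin{proof}
Let $E$ denote averaging over the intervals $I_i$. Then $(w-w_n)[S,T]$ is the integral of $w$ against
\[
(\one_S-E\one_S)\otimes\one_T+E\one_S\otimes(\one_T-E\one_T).
\]
The function $E\one_S$ is a convex combination of indicators, and $w$ is symmetric. It therefore suffices to prove that, for every set $T$,
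\begin{equation}\label{eq:goal}
\int_0^1f(x)\int_Tw(x,y)\,dy\,dx\le11\beta+8n^2\Psi\quad\text{if }|f|\le1\text{ and }Ef=0.
\end{equation}
Define
\begin{align*}
A_i&=I_1\cup\big(T\cap(I_1\cup\dots\cup I_{i-2})\big)&&(3\le i\le n-1),\\
A_i'&=I_n\cup\big(T\cap(I_{i+2}\cup\dots\cup I_n)\big)&&(2\le i\le n-2).
\end{align*}
The disjoint union of all the sets $I_i\times A_i$ and $I_i\times A_i'$ differs from $[0,1]\times T$ only in cells $I_i\times I_j$ for which $|i-j|\le1$ or one of $i,j$ lies in $\{1,n\}$. There are at most $7n$ such cells. So replacing the domain of integration in \eqref{eq:goal} by this union costs at most $7\beta$.

Put $F_i(x)=\int_{A_i}w(x,y)\,dy$. Let $\mu$ be a median of $F_i$ on $I_i$, and split $I_i$ into sets $L,L'$ of equal measure, with $F_i\ge\mu$ on $L$ and $F_i\le\mu$ on $L'$. Since $Ef=0$,
\[
\int_{I_i}fF_i\le\int_{I_i}|F_i-\mu|=w[A_i,L]-w[A_i,L'].
\]
If $B$ is a half of $I_{i-1}$ and $C$ is a half of $I_{i+1}$, then $(A_i,B,L)$ and $(A_i,L',C)$ are aligned. All these sets have measure at least $1/(2n)$. Averaging over the two choices of $B$ and of $C$, we get
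\[
w[A_i,L]\le\tfrac12w[A_i,I_{i-1}]+2n\Psi,\qquad w[A_i,L']\ge\tfrac12w[A_i,I_{i+1}]-2n\Psi .
\]
Consequently
\[
\sum_{i=3}^{n-1}\int_{I_i}fF_i\le\frac12\Big(\int_Uw-\int_{U'}w\Big)+4n^2\Psi,
\]
where $U=\bigcup_{j=2}^{n-2}A_{j+1}\times I_j$ and $U'=\bigcup_{j=4}^nA_{j-1}\times I_j$.

Within each strip $[0,1]\times I_j$ with $j\le n-2$, the sets $U$ and $U'$ differ in measure at most $2/n^2$. The last two strips have total measure $2/n$. Hence $|U\triangle U'|\le4/n$, and the sum above is at most $2\beta+4n^2\Psi$. By reflection, the sets $A_i'$ contribute at most the same amount. This proves \eqref{eq:goal}.
\end{proof}

A {\em dyadic pair} $(J,J')$ consists of two adjacent dyadic intervals $J\le J'$ of the same level $k$, where $1\le k\le m$. They need not have the same parent. There are fewer than $2n$ dyadic pairs. In the next lemma, a {\em step function} is constant on each $I_i$.

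\begin{lemma}\label{lem:oned}
Let $a<b$ be multiples of $1/n$ in $[0,1]$, and let $f$ be a step function on $[a,b]$. There is a non-increasing step function $g$ on $[a,b]$ with
\[
\int_a^b|f-g|\le3\sum_{(J,J')}\Big[\int_{J'}f-\int_Jf\Big]_+,
\]
where the sum runs over the dyadic pairs contained in $[a,b]$.
\end{lemma}

\begin{proof}
By linear programming duality, the minimum of the left side equals $\int_a^bfK$ for some step function $K$ such that $|K|\le1$, and $\int_a^bgK\le0$ for all non-increasing step functions $g$. Let $P(t)=-\int_a^tK$ on $[a,b]$, and $P=0$ elsewhere. Testing with $g=\pm1$ and with indicators of initial segments shows that $P(b)=0$ and $P\ge0$. The function $P$ is $1$-Lipschitz.

For $0\le k<m$, let $Q_k$ agree with $[P-2^{-k}]_+$ at the multiples of $2^{-k}$ and be linear between them. Put $Q_m=P$, and note that $Q_0=0$. Let $1\le k\le m$ and $h=2^{-k}$, and let $t\in[0,1]$ be a multiple of $h$. Then $Q_{k-1}(t)$ is an average of values $[P(s)-2h]_+$ with $|s-t|\le h$. Hence
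\[
[P(t)-3h]_+\le Q_{k-1}(t)\le[P(t)-h]_+\le Q_k(t)\le P(t).
\]
So the numbers $c_{k,t}=Q_k(t)-Q_{k-1}(t)$ lie in $[0,3h]$, and they vanish for $t\in\{0,1\}$. Summing the piecewise linear functions $Q_k-Q_{k-1}$ gives
\[
P(s)=\sum_{k,t}c_{k,t}\big[1-2^k|s-t|\big]_+ .
\]
All terms are non-negative, so $c_{k,t}>0$ forces $[t-2^{-k},t+2^{-k}]\subseteq[a,b]$. Finally,
\[
\int_a^bfK=-\int_a^bfP'=\sum_{k,t:\,c_{k,t}>0}2^kc_{k,t}\Big(\int_t^{t+2^{-k}}f-\int_{t-2^{-k}}^tf\Big),
\]
and $0\le2^kc_{k,t}\le3$.
\end{proof}

\begin{lemma}\label{lem:sort}
There is a diagonally increasing function $u$, constant on cells, such that $\|w_n-u\|_1\le3\beta+72n^2\Psi$.
\end{lemma}

\begin{proof}
Let $a=(a_{ij})_{i<j}$ be the triangular array of values of $w_n$. On such arrays we use the norm $\|a\|=n^{-2}\sum_{i<j}|a_{ij}|$. Apply Lemma \ref{lem:oned} to row $i$, on the interval $[i/n,1]$, for each $i<n$. This gives an array $b$ with non-increasing rows such that
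\[
\|a-b\|\le3\sum_{(J,J')}\ \sum_{i:\,I_i\le J}\big[w[I_i,J']-w[I_i,J]\big]_+ .
\]
The inner sum equals $w[A,J']-w[A,J]$, where $A$ is the union of those $I_i$ whose term is positive. Either $A$ is empty, or $(A,J,J')$ is aligned with $|A|,|J|\ge1/n$. So the inner sum is at most $n\Psi$, and $\|a-b\|\le6n^2\Psi$. By reflection, there is also an array $b'$ with non-decreasing columns such that $\|a-b'\|\le6n^2\Psi$.

Sort each column of $b$ into non-decreasing order, and call the result $r$. Its rows are still non-increasing. Indeed, for $i<j<n$, column $j$ of $b$ has at least $i$ entries that are at most $r_{ij}$. Their neighbours in column $j+1$ are also at most $r_{ij}$, whence $r_{i,j+1}\le r_{ij}$. Sorting two vectors does not increase their $\ell^1$-distance, and the columns of $b'$ are already sorted. Thus $\|r-b'\|\le\|b-b'\|\le12n^2\Psi$, and $\|a-r\|\le18n^2\Psi$.

Extend $r$ symmetrically and set $r_{ii}=\max\{r_{i-1,i},r_{i,i+1}\}$, omitting undefined terms. The corresponding step function $u$ is diagonally increasing. Off the diagonal cells, the integral of $|w_n-u|$ is at most $36n^2\Psi$. On the diagonal cells, the integral of $|w_n|$ is at most $\beta$ by \eqref{eq:beta}. The integral of $|u|$ there is at most its integral over the cells with $|i-j|=1$, and hence at most $2\beta+36n^2\Psi$. Adding these three bounds proves the lemma.
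\end{proof}

\begin{theorem}\label{thm:stab}
Let $1<p\le\infty$, and let $w\in\W^p$ satisfy $\|w\|_p\le1$. Put $\alpha=\frac{p-1}{3p-1}$, with $\alpha=\frac13$ for $p=\infty$. Then
\[
\inf_u\|w-u\|_\Box\le138\,\Psi(w)^\alpha\le\min\{138\,\Gamma(w)^\alpha,\ 174\,\Lambda(w)^\alpha\},
\]
where $u$ ranges over the bounded diagonally increasing functions. If $w\in\W_0$, then $u$ may be restricted to $\R$.
\end{theorem}

\begin{proof}
For each $n=2^m\ge4$, Lemmas \ref{lem:step} and \ref{lem:sort} provide $u$ with
\[
\|w-u\|_\Box\le25n^{-1/q}+88n^2\Psi .
\]
If $w\in\W_0$, truncate $u$ to $[0,1]$. This keeps $u$ diagonally increasing and does not increase $\|w_n-u\|_1$, so the bound still holds.

If $\Psi=0$, let $n\to\infty$. Otherwise put $N=\Psi^{-q\alpha}$. Since $\alpha=1/(2q+1)$, we have $N^{-1/q}=N^2\Psi=\Psi^\alpha$. If $N\ge4$, choose $n$ with $N/2<n\le N$, and the bound is at most $(50+88)\Psi^\alpha$. If $N<4$, then $\Psi^\alpha>1/4$ and $u=0$ will do. The second inequality of the theorem follows from Lemma \ref{lem:psi}.
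\end{proof}

\begin{corollary}\label{cor:two}
Every $w\in\W_0$ satisfies
\[
\big(\delta_\Box(w,\R)/138\big)^3\le\tG(w)\le\omega(\delta_\Box(w,\R)).
\]
Every graph $G$ on $n$ vertices satisfies $\delta_\Box(w_G,\R)\le138\big(\Gamma^*(G)+O(1/n)\big)^{1/3}$.
\end{corollary}

\begin{proof}
For the lower bound, apply Theorem \ref{thm:stab} to each $w^\phi$ and use \eqref{eq:inf}. The upper bound follows from Theorem \ref{thm:cont}, since $\tG$ vanishes on $\R$. The statement about graphs follows from the lower bound and Theorem \ref{thm:round}.
\end{proof}

\section{Optimality of the bounds}\label{sec:sharp}

Our examples must withstand all rearrangements of $[0,1]$. Call a linear order $\prec$ {\em admissible} if there is $\phi\in\Phi$ such that $x\prec y$ exactly when $\phi(x)<\phi(y)$. The reverse of an admissible order is admissible. We can define $\Gamma$ and aligned triples with $\prec$ in place of $<$. Both are unchanged by reversal, and Lemma \ref{lem:psi} remains valid. By \eqref{eq:inf}, $\tG(w)$ is the infimum of $\Gamma$ over admissible orders.

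Let $X=[0,\frac12)$ and $Y=[\frac12,1]$. Let $X_1\le\dots\le X_n$ and $Y_1\le\dots\le Y_n$ be their partitions into intervals of length $1/(2n)$. In this section, $n$ is any sufficiently large integer.

\begin{lemma}\label{lem:sep}
Let $\prec$ be admissible, let $0<\theta\le1/6$, and let $\rho>0$. Suppose that every value of $w\in\W_0$ on $X^2\cup Y^2$ exceeds every value on $X\times Y$ by at least $\rho$. Suppose also that $w[A,C]-w[A,B]<\rho\theta^2$ for every $\prec$-aligned triple of sets of measure $\theta$. Then, after possibly reversing $\prec$, there are $X'\subseteq X$ and $Y'\subseteq Y$ with $X'\prec Y'$ and $|X\setminus X'|,|Y\setminus Y'|\le2\theta$.
\end{lemma}

\begin{proof}
By hypothesis, there are no sets $A\prec B\prec C$ of measure $\theta$ with $A,C$ in one of $X,Y$ and $B$ in the other. Choose $s\prec s'$ so that the part of $X$ before $s$ and the part of $X$ after $s'$ both have measure $\theta$. Let $X'$ be the part of $X$ strictly between $s$ and $s'$. The part of $Y$ between $s$ and $s'$ has measure less than $\theta$. Since $|X'|\ge\theta$, one of the two remaining parts of $Y$ also has measure less than $\theta$. Let $Y'$ be the other one.
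\end{proof}

In the first example, the values on $X\times Y$ determine the order of $X$, and a small perturbation on $X^2$ produces the logarithm.

\begin{theorem}\label{thm:sharp-log}
For every sufficiently small $\delta>0$ there are $w\in\W_0$ and $w_0\in\R$ with $\|w-w_0\|_\Box\le\delta$ and $\tG(w)\ge c\,\delta\log(1/\delta)$.
\end{theorem}

\begin{proof}
Let $n=\lceil\delta^{-1/5}\rceil$. Let $w_0$ be the graphon equal to $1/2$ on $X^2\cup Y^2$ and to $i/(4n)$ on $X_i\times Y$. It belongs to $\R$. Define a symmetric matrix $h$ by $h_{ii}=0$ and
\[
h_{ij}=\frac{\sin(\pi(i-j)/2)}{i-j}\qquad(i\ne j).
\]
Then $h_{ij}=\frac14\int_{-\pi}^\pi\operatorname{sgn}(\cos s)\,e^{\mathrm i(i-j)s}\,ds$, so Parseval's identity bounds the operator norm of $h$ by $\pi/2$. Obtain $w$ from $w_0$ by adding $n^{-4}h_{ij}$ on $X_i\times X_j$. Then
\[
\|w-w_0\|_\Box\le n^{-4}(2n)^{-2}\cdot\tfrac\pi2n\le n^{-5}\le\delta .
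\]

Fix an admissible order $\prec$, and let $\gamma$ be the value of $\Gamma(w)$ for this order. It suffices to show that $\gamma\ge cn^{-5}\log n$. Put $\theta=1/(16n)$. We may assume that $\gamma<\theta^3/(4n)=2^{-14}n^{-4}$. By Lemma \ref{lem:psi}, every $\prec$-aligned triple of sets of measure $\theta$ then satisfies
\begin{equation}\label{eq:nobad}
w[A,C]-w[A,B]<\theta^2/(4n).
\end{equation}
Lemma \ref{lem:sep}, with $\rho=1/(4n)$, provides sets $X'\prec Y'$.

Obtain $Z_i$ from $X_i\cap X'$ by removing an initial and a final $\prec$-segment, each of measure $\theta$. Then $|Z_i|\ge1/(2n)-4\theta=1/(4n)$. We claim that $Z_i\prec Z_j$ for $i<j$. If not, the initial segment $C$ removed from $X_j\cap X'$ precedes the final segment $B$ removed from $X_i\cap X'$. For any $A\subseteq Y'$ of measure $\theta$ we then have $C\prec B\prec A$ and $w[A,C]-w[A,B]\ge\theta^2/(4n)$, contrary to \eqref{eq:nobad}.

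Now let $A$ be the union of the $Z_i$ with $4\mid i$. Take $y\in Z_j$ with $j\equiv3\pmod4$ and $n/4\le j\le n/2$, and take $z\in Z_l$ with $l$ even and $l>n/2$. For $4\mid i$ and $i<j$, we have $h_{il}=0$ and $h_{ij}=-1/(j-i)$. Therefore
\[
\int_{\{x\in A:\,x\prec y\}}\big(w(x,z)-w(x,y)\big)\,dx
=n^{-4}\sum_{4\mid i,\ 0<i<j}\frac{|Z_i|}{j-i}\ge cn^{-5}\log n .
\]
These pairs $(y,z)$ satisfy $y\prec z$ and form a set of measure at least $c$. The bound on $\gamma$ follows.
\end{proof}

By subadditivity, $\Gamma(w-w_0)\ge\Gamma(w)\ge cn^{-5}\log n$ in this example. The bounded functions $n^5(w-w_0)/\log n$ thus tend to zero in cut-norm while their $\Gamma$-values do not. So $\Gamma$ is not continuous on the whole of $\W^p$.

The second example needs a matrix whose positive entries are almost invisible to rectangles, but are detected by a non-negative average of bounded rank-one matrices.

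\begin{lemma}\label{lem:matrix}
Put $t=\lceil64\ln n\rceil$ and $\kappa=t^{-5}/2$. There are $n\times n$ matrices $M$ and $P$, with entries in $[-1,1]$ and $[0,1]$ respectively, such that:
\begin{enumerate}
\item[(a)] $\sum_{i\in S,\,j\in T}M_{ij}\le tn$ for all $S,T\subseteq\{1,\dots,n\}$;
\item[(b)] $P$ is an average of matrices $(a_ib_j)$ with all $|a_i|,|b_j|\le1$;
\item[(c)] $\frac1n\sum_j(-M_{ij})\ge\kappa$ and $\frac1n\sum_jP_{ij}M_{ij}\ge\kappa$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=t^3$. Fix $v_1,\dots,v_n\in\{\pm k^{-1/2}\}^k$ with $|\langle v_i,v_{i'}\rangle|\le1/t$ for $i\ne i'$. Such vectors exist, since by Hoeffding's inequality a random pair fails with probability at most $2e^{-t/2}\le2n^{-32}$. The Gram matrix of any $t$ of them has trace $t$ and eigenvalues in $[0,2]$.

Let $g_1,\dots,g_n$ be independent standard Gaussian vectors in $\mathbb R^k$, and put
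\[
\xi_{ij}=\langle v_i,g_j\rangle,\qquad M_{ij}=(\xi_{ij}^2-2)/t,\qquad P_{ij}=\xi_{ij}^2/t^4 .
\]
We show that each requirement holds with probability $1-o(1)$.

A standard Gaussian exceeds $\sqrt t$ in absolute value with probability at most $2n^{-32}$. So we may assume that all $\xi_{ij}$ and all coordinates $g_{jr}$ are at most $\sqrt t$ in absolute value. This gives the stated ranges of the entries. It also gives (b), because
\[
P_{ij}=\frac1{k^2}\sum_{r,s=1}^k(k\,v_{ir}v_{is})\,(g_{jr}g_{js}/t).
\]

For fixed $i$, the $\xi_{ij}$ are independent standard Gaussians, and both $2-\xi_{ij}^2$ and $\xi_{ij}^4-2\xi_{ij}^2$ have mean $1$. By the fourth moment inequality, each of their averages over $j$ is below $1/2$ with probability $O(n^{-2})$. A union bound over $i$ gives (c).

For (a), first let $|S|=|T|=t$. Diagonalizing the Gram matrix, we can write $Q=\sum_{S\times T}\xi_{ij}^2$ as $\sum_l\mu_l\zeta_l^2$. Here the $\zeta_l$ are independent standard Gaussians, $0\le\mu_l\le2$, and $\sum_l\mu_l=t^2$. Since $-\ln(1-x)\le3x/2$ on $[0,1/2]$,
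\[
\E e^{Q/8}=\prod_l(1-\mu_l/4)^{-1/2}\le e^{3t^2/16},
\qquad\text{so}\qquad\Pr(Q\ge2t^2)\le e^{-t^2/16}.
\]
There are at most $n^{2t}\le e^{t^2/32}$ choices of $S,T$. Hence, with probability $1-o(1)$, every $t\times t$ submatrix of $M$ has negative sum. By averaging, so does every submatrix with at least $t$ rows and at least $t$ columns. Any other submatrix has at most $tn$ entries.
\end{proof}

\begin{theorem}\label{thm:sharp-third}
For every sufficiently large $n$ there is $w\in\W_0$ with
\[
\tG(w)\le\Gamma(w)=O\Big(\frac{\log n}{n^3}\Big),\qquad\Lambda(w)\le\frac1{n^3},\qquad
\delta_\Box(w,\R)\ge\frac{c}{n(\log n)^5}.
\]
Hence, for $\alpha>1/3$, no constant multiple of $\Gamma(w)^\alpha$, $\tG(w)^\alpha$ or $\Lambda(w)^\alpha$ bounds $\delta_\Box(w,\R)$ on $\W_0$.
\end{theorem}

\begin{proof}
Take $M,P,t,\kappa$ from Lemma \ref{lem:matrix}, and put $\eta=1/(8n)$. Let $X_i^-$ and $X_i^+$ be the left and right halves of $X_i$. Define a graphon by $w=1$ on $X^2\cup Y^2$ and
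\[
w=\begin{cases}2\eta(n+i-j)&\text{on }X_i^-\times Y_j,\\
2\eta(n+i-j)-\eta M_{ij}&\text{on }X_i^+\times Y_j.\end{cases}
\]
Its values on $X\times Y$ lie in $[0,1/2]$.

{\em Upper bounds.} If $x$ and $y$ are both in $X$ or both in $Y$, then $w(x,y)=1$ and $H_w(x,y,z)\le0$. On $X\times Y$, a unit change in $i$ or $j$ changes the main term by $2\eta$, which dominates any change in the term involving $M$. It follows that $H_w(x,y,z)\le0$ unless $x\in Y_j$, $y\in X_i^+$ and $z\in X_i^-$ for some $i,j$. In that case $H_w(x,y,z)=\eta M_{ij}$. For $y\in X_i^+$ and $z\in X_i^-$, the points $x\in X$ contribute zero. Hence
\[
\Gamma(w,A)=\frac{\eta}{16n^2}\sum_i\Big[\sum_j|A\cap Y_j|\,M_{ij}\Big]_+
\le\frac{\eta}{32n^3}\max_{S,T}\sum_{S\times T}M_{ij}\le\frac t{n^3},
\]
by convexity in the variables $|A\cap Y_j|\in[0,1/(2n)]$ and property (a).

If $(A,B,C)$ is an aligned triple of sets of measure $r>0$, then $w[A,C]-w[A,B]=\frac1r\int_{A\times B\times C}H_w$. The integrand can be positive only when $C\le B$. In that case $B\times C$ meets $X_i^+\times X_i^-$ for at most one $i$. So this expression is at most $\eta/(16n^2)$, and $\Lambda(w)\le n^{-3}$.

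{\em Lower bound.} Let $u=u_0^\phi$ with $u_0\in\R$ and $\phi\in\Phi$, and put $d=\|w-u\|_\Box$. Then $u$ is diagonally increasing for some admissible order $\prec$. Put $\theta=\kappa/8$. If $d\ge\theta^2/4$, we are done, since $n$ is large. Otherwise every $\prec$-aligned triple satisfies $w[A,C]-w[A,B]\le2d<\theta^2/2$. Lemma \ref{lem:sep}, with $\rho=1/2$, provides sets $X'\prec Y'$.

For $x\in X_i^-$ and $y\in Y_j$, write $x^+=x+1/(4n)$, $M(x,y)=M_{ij}$ and $P(x,y)=P_{ij}$. Thus $w(x,y)-w(x^+,y)=\eta M(x,y)$. Let $Z$ be the set of $x\in\bigcup_iX_i^-$ with $x,x^+\in X'$, so that $|Z|\ge1/4-2\theta\ge1/8$. Split $Z$ into $Z_1=\{x\in Z:x\prec x^+\}$ and $Z_2=Z\setminus Z_1$. The difference $u(x,y)-u(x^+,y)$ is non-positive on $Z_1\times Y'$ and non-negative on $Z_2\times Y'$.

Put $e=w-u$. Using $P\ge0$, property (b) and \eqref{eq:four}, we obtain
\begin{align*}
\eta\int_{Z_1\times Y'}PM&\le\int_{Z_1\times Y'}P(x,y)\big(e(x,y)-e(x^+,y)\big)\,dx\,dy\le8d,\\
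\eta\int_{Z_2\times Y'}(-M)&\le\int_{Z_2\times Y'}\big(e(x^+,y)-e(x,y)\big)\,dx\,dy\le2d.
\end{align*}
By (c), for each $x\in Z$ the integrals of $PM$ and of $-M$ over $y\in Y'$ are both at least $\kappa/2-2\theta=\kappa/4$. Adding the two inequalities gives
\[
10d\ge\eta|Z|\kappa/4\ge\kappa/(256n),
\]
which is the required bound.
\end{proof}

Theorem \ref{thm:sharp-log} matches Theorem \ref{thm:cont} up to a constant, while Theorem \ref{thm:sharp-third} matches Theorem \ref{thm:stab} for graphons up to a power of a logarithm. We do not claim that the exponent in Theorem \ref{thm:stab} is optimal for finite $p$, or that the error in Theorem \ref{thm:round} is optimal. For graphons, the remaining gap is the following.

\begin{question}
Is $\sup\{\delta_\Box(w,\R):w\in\W_0,\ \tG(w)\le\gamma\}=o(\gamma^{1/3})$ as $\gamma\to0$?
\end{question}

\end{document}
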